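\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\VV{\mathbb{V}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\rH{\mathrm{H}}
\newcommand\h{\mathfrak{h}}
\newcommand\frm{\mathfrak{m}}
\newcommand\cris{\mathrm{cris}}
\newcommand\dR{\mathrm{dR}}
\newcommand\Fil{\mathrm{Fil}}
\newcommand\Hilb{\mathrm{Hilb}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\Kn{\mathrm{K3}^{[n]}}
\newcommand\Kum{\mathrm{Kum}^n}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Gal{Gal}
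\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}

\begin{document}

\title[Motives of supersingular symplectic varieties]{Motives of supersingular irreducible symplectic varieties of known types: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fu, Huang and Li that, in characteristic larger than the dimension and apart from three maximal Artin invariants, an excellent supersingular irreducible symplectic variety of known type has Tate or supersingular abelian Chow motive. The liftings we need come from one quadratic equation in crystalline cohomology. The Tate conjecture for divisors is obtained by moving one lifting in a small $p$-adic disc. We use no period morphism in characteristic $p$ and no classification of N\'eron--Severi lattices.
\end{abstract}

\maketitle
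\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the rational Chow motives of supersingular irreducible symplectic varieties over an algebraically closed field $k$ of characteristic $p>0$.

\subsection{Supersingular K3 surfaces}
A motive is \emph{of Tate type} if it is a direct sum of motives $\QQ(i)$. It is \emph{of supersingular abelian type} if it lies in the thick tensor category generated by supersingular abelian varieties. In dimension two, the Tate conjecture \cite{Mau,Ch,MP15} and the work of Fakhruddin \cite{Fa} lead to the following result; see \cite[Theorem~1.3]{FL}.

\begin{theorem}\label{thm:K3}
The Chow motive of a K3 surface over $k$ with formal Brauer group $\widehat{\mathbb G}_{\mathrm a}$ is of Tate type.
\end{theorem}

\subsection{Irreducible symplectic varieties}
We keep the terminology of \cite{FHL}. A smooth projective variety $X$ over $k$ is \emph{irreducible symplectic} if it is simply connected and $\rH^0(X,\Omega^2_X)$ is spanned by a closed, nowhere degenerate form. It is \emph{supersingular} if its formal Brauer group is $\widehat{\mathbb G}_{\mathrm a}$.

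\begin{definition}\label{def:excellent}
An irreducible symplectic variety $X$ is \emph{excellent} if it lifts, together with a primitive polarization, to a discrete valuation ring finite over $W(k)$, in such a way that the geometric generic fiber is irreducible symplectic and has the Hodge numbers of $X$. The \emph{type} of $X$ is the deformation type of that fiber.
\end{definition}

Fu and Li \cite{FL} conjectured an analogue of Theorem~\ref{thm:K3} in all dimensions. Our aim is to reprove the following theorem of Fu, Huang and Li \cite{FHL}. The Artin invariant $\sigma_0$ is recalled in Lemma~\ref{lem:crystal}.

\begin{theorem}\label{thm:main}
Let $X$ be a supersingular excellent irreducible symplectic variety over $k$ of dimension $2n<p$. Suppose that its type is one of the following:
\begin{enumerate}[\upshape(i)]
\item $\Kn$;
\item $\Kum$, with $\sigma_0\ne3$;
\item $\mathrm{OG}10$, with $\sigma_0\ne12$;
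\item $\mathrm{OG}6$, with $\sigma_0\ne4$.
\end{enumerate}
Then $\h(X)$ is of supersingular abelian type in case {\upshape(ii)}, and of Tate type in the other cases.
\end{theorem}

As in \cite{FHL}, it follows that the $\ell$-adic and crystalline cycle class maps of any product of such varieties are surjective. We make no claim about the three excluded cases.

\subsection{Idea of the proof}
The outline is that of \cite{FHL}: lift $X$ to a complex variety whose motive is controlled by a K3 surface or an abelian variety, and specialize. Most of the work there goes into finding the lifting. We replace that work by three short arguments.

\begin{itemize}
\item \emph{Lifting.} A lifting of $X$ to $W(k)[\sqrt p]$ is an isotropic line in $\rH^2_\cris$. Fewer than $b_2/2$ crystalline Tate classes, independent modulo $p$, can be made orthogonal to such a line by solving one quadratic equation (Proposition~\ref{prop:lift}). This replaces the bound on the dimension of the supersingular locus and the passage through varieties of finite height.

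\item \emph{Divisors.} Use this to lift three Tate classes, before knowing that they are algebraic. Approximate one of them by special endomorphisms of the reduction of a single Kuga--Satake variety. By Hensel's lemma, each approximation becomes a divisor on a nearby lifting, and the approximations span $\rH^2$ (Theorem~\ref{thm:tate}). So the period morphism never has to be extended to characteristic $p$ on the deformation space, and no crystals have to be compared there.

\item \emph{Lattices.} In cases (ii)--(iv), the condition on $\sigma_0$ says that $\NS(X)\otimes\ZZ_p$ has a unimodular summand of rank two, and so represents every unit. Strong approximation then gives the one special divisor class that we need. This replaces the classification in \cite[\S5]{FHL}.
\end{itemize}

Two further inputs of \cite{FHL} disappear. We deduce unobstructedness from characteristic zero instead of using the theorem of Brantner and Taelman. We also need good reduction of K3 surfaces only in the supersingular case, which does not rest on the general Hecke orbit conjecture.

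\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:form} fixes the setting and recalls the K3 crystal of $X$.
\item Section~\ref{sec:def} constructs and compares liftings.
\item Section~\ref{sec:tate} proves the Tate conjecture for divisors.
\item Section~\ref{sec:complex} collects what is needed about complex varieties.
\item Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, for the four types at once.
\end{itemize}

\subsection{History and credits}
No statement proved in \cite{FHL} is used. Besides the outline, we take from it the choice of complex models, including the double cover for $\mathrm{OG}6$, and the idea of transferring good reduction through Galois representations. The crystalline Beauville--Bogomolov form is constructed as in Yang \cite{Ya}. The description of deformations by isotropic lines, and the local equation for a line bundle, go back to Deligne, Illusie and Ogus \cite{De81,DI,Og} for K3 surfaces, and to Langer--Zink and Yang \cite{LZ,Ya} when $b_3=0$. We include proofs because $b_3\neq0$ for $\Kum$. Ogus already lifted K3 surfaces to $W(k)[\sqrt p]$, and Yang already controlled parallel transport by prime-to-$p$ congruences. Turning special endomorphisms into divisors by lifting them is the method of Madapusi Pera \cite{MP15}. Picard numbers in $p$-adic discs were studied by Maulik and Poonen \cite{MPo}. For the use of large Picard number to recognize moduli spaces, see \cite{PM}.

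The main theorems that we quote, on special endomorphisms, on reduction of K3 surfaces and on motives of complex moduli spaces, are also quoted in \cite{FHL}. In addition we use Andr\'e's theorem on motivated classes, Huybrechts's theorem on isogenous K3 surfaces, and classical facts on quadratic forms.

\subsection*{Notation and conventions}
\begin{itemize}
\item We put $W=W(k)$ and $K=W[1/p]$. The letter $F$ denotes a finite extension of $K$ inside $\bar K$, which we enlarge when necessary. The prime $\ell$ is different from $p$.
\item By Theorem~\ref{thm:K3} we may assume $n\ge2$, so that $p\ge5$.
\item A quadratic form $q$ and its bilinear form are related by $q(x)=(x,x)$.
\item $\langle Z_1,Z_2,\dots\rangle$ is the thick tensor category generated by $\h(Z_1),\h(Z_2),\dots$ and the Tate motives.
\end{itemize}

\section{The Beauville--Bogomolov form and the K3 crystal}\label{sec:form}

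Let $X$ be as in Theorem~\ref{thm:main}. The restrictions on $\sigma_0$ play no role before Section~\ref{sec:proof}. Let $\xi$ be the primitive polarization and $\cX_0$ the lifting given by Definition~\ref{def:excellent}, with geometric generic fiber $Y_0$.

These data involve only countably many elements of $k$, so we may assume that $k$ is countable. Then $\bar K$ has the cardinality of the continuum, and we fix an isomorphism $\bar K\cong\CC$ under which $Y_0$ has the prescribed type. Every complex variety, morphism or cycle is now defined over some $F$. From now on, a \emph{lifting} is a smooth projective $\cO_F$-scheme with special fiber $X$ to which $\xi$ extends. We regard its generic fiber as a complex variety.

Let $\Lambda=\rH^2(Y_0,\ZZ)$, of rank $b$, with its Beauville--Bogomolov form $q$. It contains three orthogonal hyperbolic planes and satisfies the Fujiki relation
\begin{equation}\label{eq:fujiki}
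\textstyle\int\alpha^{2n}=C\,q(\alpha)^n,\qquad C=c\cdot1\cdot3\cdots(2n-1).
\end{equation}
The invariants are as follows \cite{Ra}. In each case $C$ and the discriminant are prime to $p$.
\[
\begin{array}{c|cccc}
 &\Kn&\Kum&\mathrm{OG}10&\mathrm{OG}6\\ \hline
b&23&7&24&8\\
|\mathrm{disc}\,\Lambda|&2n-2&2n+2&3&4\\
c&1&n+1&1&4
\end{array}
\]

Expanding \eqref{eq:fujiki} at $\xi+t\alpha$ to second order expresses $q(\alpha)$ as a polynomial, with rational coefficients, in $\int\xi^{2n-1}\alpha$ and $\int\xi^{2n-2}\alpha^2$. This polynomial defines $q$ on $\NS(X)_\QQ$ and on the rational $\ell$-adic and crystalline $\rH^2$ of $X$. These forms are compatible with Chern classes, Frobenius, specialization and comparison isomorphisms. In particular they satisfy \eqref{eq:fujiki}.

Since $X$ and $Y_0$ have the same Hodge numbers, the inequalities
\[
\textstyle\sum_{i+j=r}h^{i,j}(X)\ \ge\ \dim\rH^r_\dR(X)\ \ge\ b_r(Y_0)
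\]
are equalities. So the Hodge spectral sequence of $X$ degenerates, and $\rH^*_\cris(X/W)$ has no torsion. Write $\varphi$ for the Frobenius, and put
\[
H=\rH^2_\cris(X/W),\qquad \bar H=H/pH=\rH^2_\dR(X),\qquad T=H^{\varphi=p}.
\]

\begin{lemma}\label{lem:crystal}\leavevmode
\begin{enumerate}[\upshape(a)]
\item The form $q$ is perfect on $H$.
\item There is an orthogonal decomposition $T=T_0(p)\oplus T_1$, where $T_0$ and $T_1$ are unimodular $\ZZ_p$-lattices of ranks $2\sigma_0$ and $b-2\sigma_0$. This defines the Artin invariant $\sigma_0$.
\item The image of $T$ in $\bar H$ lies in $\Fil^1$ and spans a $k$-subspace of dimension at least $b/2$.
\item The group $\Pic(X)=\NS(X)$ is free, and the maps $\Pic(X)/p\to\bar H$ and $\Pic(X)/\ell\to\rH^2(X,\mu_\ell)$ are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
As crystalline cohomology is torsion free, the lattice $H\subset D_\cris(\rH^2(Y_0,\QQ_p))$ is obtained from $\rH^2(Y_0,\ZZ_p)$ by a tensor functor \cite[Theorems~4.4 and~14.6(iii)]{BMS}. Such a functor preserves perfect pairings, which gives (a).

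By Mazur's theorem, the kernel of $\varphi$ on $\bar H$ is the hyperplane $\Fil^1$. So $H$ is a K3 crystal, and $T$ maps into $\Fil^1$. All slopes of $H$ equal $1$ because $X$ is supersingular \cite[Proposition~3.6]{FL}. Assertion (b) is Ogus's description of the Tate module of a supersingular K3 crystal \cite[\S3]{Og}. Comparing discriminants, we see that $T\otimes W$ has colength $\sigma_0\le b/2$ in $H$. This proves (c).

Part (d) follows from the Kummer and Cartier sequences, since $X$ is simply connected and $\rH^0(X,\Omega^1_X)=\rH^1(X,\cO_X)=0$; see \cite[Proposition~1.4]{De81} and \cite[Proposition~2.1.4]{Ya}.
\end{proof}

\section{Deformations and liftings}\label{sec:def}

\subsection{Local deformation theory}

\begin{proposition}\label{prop:smooth}
The universal deformation ring of $X$ is $W[[x]]$, where $x=(x_1,\dots,x_{b-2})$.
\end{proposition}

\begin{proof}
Since $T_X\cong\Omega^1_X$, we have $h^0(T_X)=0$ and $h^1(T_X)=b-2$. So there is a universal ring $W[[x]]/I$. Let $x=a$ be the $\cO_F$-point given by $\cX_0$. By the Bogomolov--Tian--Todorov theorem, $\cX_{0,F}$ has a deformation over $F[[t_1,\dots,t_{b-2}]]$ with bijective Kodaira--Spencer map.

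Fix $j\ge2$ and a finite affine cover of $\cX_0$. Modulo $(t)^j$, this deformation is glued from trivial ones by finitely many automorphisms congruent to the identity modulo $(t)$. The substitution $t\mapsto p^Nt$, for large $N$, makes them integral, as one checks on algebra generators. We obtain a deformation of $\cX_0$ over $\cO_F[t]/(t)^j$, classified by a substitution $x\mapsto a+g(t)$ with $g(0)=0$. The linear part of $g$ is invertible over $F$, since a vector in its kernel would have zero Kodaira--Spencer class. Hence every element of $I$ vanishes to order $j$ at $a$. As $j$ is arbitrary, $I=0$.
\end{proof}

Let $R$ be a nonzero Artinian quotient of $W[\sqrt p]$ or of $k[[x]]/(x)^3$. Since $p\ge5$, its maximal ideal $\frm$ has nilpotent divided powers. For a deformation $X_R$ of $X$ we therefore have $\rH^*_\dR(X_R/R)=\rH^*_\cris(X/W)\otimes R$. The length of this module is $\sum h^{i,j}(X)$ times that of $R$, which is the largest possible. It follows that the Hodge groups of $X_R$ are free and commute with base change, and that the Hodge spectral sequence degenerates \cite[proof of Th\'eor\`eme~5.5]{De68}. So $\Fil^2\subset\Fil^1$ are direct summands of $H_R=H\otimes R$, of ranks $1$ and $b-1$. Fix a generator $\bar\omega$ of $\Fil^2\bar H$.

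\begin{proposition}\label{prop:period}
Let $R$ be as above.
\begin{enumerate}[\upshape(a)]
\item For every $X_R$, the line $\Fil^2$ is isotropic and $\Fil^1=(\Fil^2)^\perp$.
\item The map $X_R\mapsto\Fil^2$ is a bijection from the deformations of $X$ over $R$ to the isotropic rank one summands of $H_R$ lifting $k\bar\omega$.
\item A line bundle $L$ on $X$ extends to $X_R$ if and only if $c_1(L)\in H_R$ is orthogonal to $\Fil^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\omega$ generate $\Fil^2$, and choose $\tau\in H_R$ with $(\omega,\tau)=1$. Since $\Fil^{2n+1}\rH^{4n}_\dR=0$, the polynomial
\[
\textstyle\int(s\omega+\tau)^{2n}=C\,\bigl(q(\omega)s^2+2s+q(\tau)\bigr)^n
\]
has degree at most $n$ in $s$. The coefficient of $s^{2n}$ shows that $q(\omega)\in\frm$. The coefficient of $s^{n+1}$ is then $q(\omega)$ times an element congruent to the unit $2^{n-1}nC$ modulo $\frm$. So $q(\omega)=0$. Now replace $\tau$ by $\tau+u\eta$, with $\eta\in\Fil^1$ and $u$ a variable. The coefficient of $s^n$ on the left does not depend on $u$, because $\omega^n\eta\in\Fil^{2n+1}$. On the right it is $2^nC(1+u(\omega,\eta))^n$. Hence $(\omega,\eta)=0$, and $\Fil^1=\omega^\perp$ by comparing ranks.

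(b) We use induction on the length of $R$. Let $J\subset\frm$ be an ideal of length one; its divided powers are trivial. By Proposition~\ref{prop:smooth}, the extensions to $R$ of a deformation over $R/J$ form a nonempty torsor under $\rH^1(X,T_X)\otimes J$. The isotropic extensions of its line form a torsor under $\operatorname{Hom}(k\bar\omega,\bar\omega^\perp/k\bar\omega)\otimes J$. By Griffiths's formula for the Gauss--Manin connection, our map is equivariant for the contraction
\[
\rH^1(X,T_X)\to\operatorname{Hom}\bigl(\rH^0(X,\Omega^2_X),\rH^1(X,\Omega^1_X)\bigr).
\]
This is bijective because the symplectic form is nondegenerate.

(c) The obstruction to extending $L$ lies in $\rH^2(X,1+\frm\cO_{X_R})$. The logarithm identifies this group with $\rH^2(X,\frm\cO_{X_R})$, which injects into $\rH^2(X,\cO_{X_R})=H_R/\Fil^1$ because $\rH^1(X,\cO_X)=0$. By the definition of the crystalline Chern class, the obstruction maps to $\pm c_1(L)$; see \cite[Proposition~1.12]{Og} or \cite[\S3]{BO}. Now apply (a).
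\end{proof}

\subsection{Comparison of liftings}

\begin{proposition}\label{prop:connected}
Let $Y$ be the generic fiber of a lifting, and let $m$ be prime to $p$. Then $Y$ is an irreducible symplectic variety deformation equivalent to $Y_0$. Moreover, some parallel transport $\rH^2(Y_0,\ZZ(1))\to\rH^2(Y,\ZZ(1))$ commutes with the specialization maps to $\rH^2(X,\mu_m)$.
\end{proposition}

\begin{proof}
Since $h^1(\cO_X)=0$ and $h^2(\cO_X)=1$, the locus where $\xi$ extends is cut out by one equation $f\in W[[x]]$, as in \cite[\S1]{De81}. We claim that $f$ is irreducible modulo $p$.

Write $\bar H=(k\bar\omega+k\tau)\perp H'$, with $q(\tau)=0$ and $(\bar\omega,\tau)=1$. For the universal deformation over $R=k[[x]]/(x)^3$, the line $\Fil^2$ has a generator
\[
\omega=\bar\omega+y-\tfrac12q(y)\tau,\qquad y\in H'\otimes\frm .
\]
The $b-2$ coordinates of $y$ generate $\frm$, by Proposition~\ref{prop:period}(b) for the dual numbers. By Lemma~\ref{lem:crystal} and the primitivity of $\xi$, the class of $\xi$ in $\bar H$ is a nonzero vector $a\bar\omega+e$ with $e\in H'$. Proposition~\ref{prop:period}(c), applied to all quotients of $R$, shows that $f$ generates the same ideal of $R$ as
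\[
(\omega,\xi)=(y,e)-\tfrac a2\,q(y).
\]
So the initial form of $f$ modulo $p$ is either a nonzero linear form or a nondegenerate quadratic form in $b-2\ge3$ variables. Both are irreducible, which proves the claim.

Thus $f$ is prime in the factorial ring $\cO_F[[x]]$ for every $F$, and $(W[[x]]/f)\otimes_W\bar K$ is a domain. The universal family over $W[[x]]/f$ is projective by Grothendieck's existence theorem. Its $\rH^2$ with coefficients in $\mu_m$ is constant, because the base is strictly henselian. After tensoring with $\bar K$, the family and this trivialization descend to a finitely generated $\bar K$-subalgebra. We obtain a smooth projective family over an irreducible complex variety, with $Y_0$ and $Y$ among its fibers. Any path joining the two points gives the required parallel transport.
\end{proof}

\subsection{Lifting with Tate classes}

\begin{proposition}\label{prop:lift}
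Let $N\subset T$ be the $\ZZ_p$-span of $r<b/2$ elements whose images in $\bar H$ are linearly independent over $k$. Assume that $c_1(\xi)\in N$. Then there is a lifting over $W[\sqrt p]$ for which $N\subset\Fil^1$. Every line bundle with class in $N$ extends to it.
\end{proposition}

\begin{proof}
The orthogonal complement $N^\perp\subset H$ is a direct summand of rank $b-r$. Its reduction is the orthogonal complement of the image of $N$ in $\bar H$. This reduction contains $\bar\omega$, by Lemma~\ref{lem:crystal}(c), and it is not totally isotropic, since $b-r>b/2$. Choose $\omega_0,e\in N^\perp$ such that $\omega_0$ lifts $\bar\omega$ and $q(e)$ is a unit. Consider the equation
\[
q(\omega_0+te)=q(e)\,t^2+2(\omega_0,e)\,t+q(\omega_0)=0 .
\]
Its roots are integral over $W$. They lie in $W[\sqrt p]$, because $K(\sqrt p)$ is the only quadratic extension of $K$. Their product is divisible by $p$, so one root $t$ lies in the maximal ideal.

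The vector $\omega_0+te$ is isotropic, lifts $\bar\omega$, and is orthogonal to $N$. By Proposition~\ref{prop:period}, it defines a formal deformation over $W[\sqrt p]$ to which all line bundles with class in $N$ extend. One of them is $\xi$, so the deformation and the line bundles are algebraizable.
\end{proof}

\section{Tate conjecture for divisors}\label{sec:tate}

\subsection{Good reduction of auxiliary varieties}

\begin{definition}
Let $Y$ be a complex irreducible symplectic variety. A projective K3 surface or an abelian variety $Z$ is \emph{subordinate} to $Y$ if the Hodge structure $\rH^2(Z,\QQ(1))$ is a direct summand of a finite sum of tensor powers of $\rH^2(Y,\QQ(1))$.
\end{definition}

For example, let $V\subset\rH^2(Y,\QQ(1))$ be a Hodge substructure of K3 type, with any polarization, and let $A$ be its Kuga--Satake variety. The Hodge structure $\End\rH^1(A,\QQ)$ comes from a representation of $\mathrm{SO}(V)$, and it contains $\rH^2(A,\QQ(1))$. So $A$ and its isogeny factors are subordinate to $Y$.

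We use the following two theorems.

\begin{theorem}[{Andr\'e \cite[\S1.5]{An1}, \cite[Th\'eor\`eme~0.6.2]{An2}}]\label{thm:andre}
Consider finitely many varieties over $F$, each of which is abelian, or irreducible symplectic with $b_2>3$. Every morphism of Hodge structures between tensor constructions on their groups $\rH^2(-,\QQ(1))$ is motivated. In particular, its $\ell$-adic and $p$-adic realizations commute with an open subgroup of $\Gal(\bar K/F)$.
\end{theorem}

\begin{theorem}[{Bragg--Yang \cite[Theorem~1.7]{BY}}]\label{thm:BY}
Let $p\ge5$, and let $S$ be a K3 surface over $F$ with a line bundle of degree prime to $p$. Suppose that $\rH^2(S_{\bar K},\QQ_\ell)$ is unramified, and that $\rH^2(S_{\bar K},\QQ_p)$ is crystalline with all slopes equal to $1$. After enlarging $F$, the surface $S$ extends to a smooth proper algebraic space over $\cO_F$ whose special fiber is a supersingular K3 surface.
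\end{theorem}

\begin{lemma}\label{lem:reduction}
Let $Z$ be subordinate to the generic fiber $Y$ of a lifting. Suppose that $Z$ is an abelian variety of dimension at least $2$, or a K3 surface with a line bundle of degree $2$. Then $Z$ has good supersingular reduction over some $F$.
\end{lemma}

\begin{proof}
The Galois representation $\rH^2(Y,\QQ_\ell(1))$ is trivial, and $\rH^2(Y,\QQ_p(1))$ is crystalline of slope zero. By Theorem~\ref{thm:andre}, the same holds for $Z$ once $F$ is large. For a K3 surface, apply Theorem~\ref{thm:BY}. For an abelian variety, the Galois group acts trivially on $\bigwedge^2\rH^1(Z,\QQ_\ell)$, hence through $\pm1$ on $\rH^1(Z,\QQ_\ell)$. By the N\'eron--Ogg--Shafarevich criterion, $Z$ has good reduction after a quadratic extension. The second crystalline cohomology of the reduction has slope $1$, so the first has slope $1/2$.
\end{proof}

\subsection{Special endomorphisms}
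Let $V$ be a rational quadratic space of signature $(2,b-2)$ such that $V\otimes\QQ_p$ contains a self-dual lattice. Let $\Sh$ be the Shimura variety of $\mathrm{GSpin}(V)$, with level hyperspecial at $p$ and small away from $p$. It carries the Kuga--Satake abelian scheme $\cA$. The representation $V$ gives a subvariation $\VV\subset\End\rH^1(\cA)$, with realizations $\VV_\ell$, $\VV_p$ and $\VV_\dR$. The scheme $\cA$ extends to the integral model $\mathscr S$ of \cite{Ki}. Since $\mathscr S$ is finite over a Siegel moduli scheme, a point of $\Sh(F)$ at which $\cA$ has good reduction lies in $\mathscr S(\cO_F)$.

\begin{theorem}\label{thm:special}
Let $s\in\Sh(F)$, and suppose that $\cA_s$ has good supersingular reduction $A_0$. Then the $\QQ$-subspace $E\subset\End(A_0)_\QQ$ of special endomorphisms satisfies
\[
E\otimes\QQ_\ell=\VV_{\ell,s},\qquad E\otimes K=D_\cris(\VV_{p,s}),\qquad E\otimes F=\VV_{\dR,s}
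\]
under the specialization, crystalline comparison and Berthelot--Ogus isomorphisms for $\cA_s$.
\end{theorem}

This is \cite[Proposition~3.2.3]{Ya}, together with the compatibility of realizations in \cite[\S4]{MP16}. See also \cite{MP15,HP}.

\subsection{Moving in a disc}

\begin{theorem}\label{thm:tate}
We have $\Pic(X)\otimes\ZZ_\ell=\rH^2(X,\ZZ_\ell(1))$ and $\Pic(X)\otimes\ZZ_p=T$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:crystal}(d), it suffices to show that $\Pic(X)$ has rank $b$.

\smallskip\noindent\textbf{Step 1.} \emph{A lifting with three Tate classes.}
Since $3<b/2$, Lemma~\ref{lem:crystal} gives three elements of $T$, the first being $c_1(\xi)$, which are independent in $\bar H$. Let $\cX$ be the lifting given by Proposition~\ref{prop:lift}, with generic fiber $Y$. By the crystalline comparison theorem, the space of Galois invariants in $\rH^2(Y,\QQ_p(1))$ is $T[1/p]\cap\Fil^1$. So it has dimension at least $3$.

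\smallskip\noindent\textbf{Step 2.} \emph{The disc.}
Let $V=\rH^2(Y,\QQ(1))=\xi^\perp\oplus\QQ\xi$, with the form $q$ on $\xi^\perp$ and the form $(1-p)q$ on $\QQ\xi$. It has signature $(2,b-2)$. As $1-p$ is a square in $\ZZ_p$, the space $V\otimes\QQ_p$ is isometric to $\Lambda\otimes\QQ_p$, and so contains a self-dual lattice. We form $\Sh$ from this $V$.

Embed $\cX$ in a projective space by a high power of $\xi$, and let $\Hilb$ be the Hilbert scheme. At the point $[Y]$, the complex Hilbert scheme is smooth over the deformation space of $(Y,\xi)$, which is smooth of dimension $b-3$. On a suitable \'etale neighborhood $(M,s)$ of $[Y]$, the monodromy is small enough for the periods to define a map $M\to\Sh_\CC$. This map is algebraic by Borel's theorem, and it pulls $\VV$ back to the variation $\rH^2(-,\QQ(1))$. Enlarge $F$ so that $M$, $s$ and the map are defined over $F$, and so that $\cA_s$ has good supersingular reduction $A_0$ (Lemma~\ref{lem:reduction}). Then $s$ gives an $\cO_F$-point of $\Hilb\times\mathscr S$.

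Choose \'etale coordinates $t=(t_1,\dots,t_\nu)$ on $M$ centered at $s$, and put $B=\cO_F[[t]]$. The Taylor series of an algebraic function has positive $p$-adic radius of convergence. After substituting $p^Nt$ for $t$, with $N$ large, we therefore get a morphism $\Spec B[1/p]\to M$ whose composite to $\Hilb\times\mathscr S$ extends over $B$ and is constant modulo $p$. Each $t\in(p\cO_F)^\nu$ now gives a smooth projective $\cO_F$-scheme $\cX_t$ with special fiber $X$, and an abelian scheme $\cA_t$ with special fiber $A_0$.

Let $E$ be as in Theorem~\ref{thm:special}. The $\ell$-adic cohomology of both families is constant, because $B$ is strictly henselian. The scheme $\Spec(B\otimes_{\cO_F}\bar K)$ is connected, so the Kuga--Satake embedding is constant on it as well. Hence specialization identifies $\VV_{\ell,t}$ with $E\otimes\QQ_\ell$ for every $t$, and the isomorphism
\[
\iota\colon E\otimes\QQ_\ell=\VV_{\ell,t}=\rH^2(\cX_{t,\bar K},\QQ_\ell(1))=\rH^2(X,\QQ_\ell(1))
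\]
does not depend on $t$.

\smallskip\noindent\textbf{Step 3.} \emph{Lifting special endomorphisms.}
Since $\cA_B$ is constant modulo $p$, crystalline cohomology trivializes $\rH^1_\dR(\cA_B/B)$ horizontally. The horizontal subbundle $\VV_\dR$ becomes $E\otimes B[1/p]$. Its $\Fil^0$ has corank one, so it is the kernel of a linear form $\lambda_t$ with coefficients in the factorial ring $B[1/p]$. By the theorems of Serre--Tate and Grothendieck--Messing (see \cite[Theorem~3.15]{BO}), an element $v\in E$ lifts to $\End(\cA_t)_\QQ$ if and only if it preserves the Hodge filtration, that is, if and only if $\lambda_t(v)=0$.

By the local Torelli theorem, $t\mapsto[\lambda_t]$ has rank $b-3$ at $t=0$. Hence $\lambda_0$ and the first derivatives of $\lambda_t$ at $0$ have a common kernel of dimension $2$ in $E\otimes F$. On the other hand, $(E\otimes\QQ_p)\cap\ker\lambda_0$ is the space of Galois invariants in $\VV_{p,s}$. For large $F$ it has dimension at least $3$, by Step~1 and Theorem~\ref{thm:andre}. So there is $v_0\in E\otimes\QQ_p$ such that the function $t\mapsto\lambda_t(v_0)$ vanishes at $0$ with nonzero differential. By Hensel's lemma, there is an open neighborhood $\Omega$ of $v_0$ in $E\otimes\QQ_p$ such that $\lambda_t(v)$ has a zero $t\in(p\cO_F)^\nu$ for every $v\in\Omega$.

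\smallskip\noindent\textbf{Step 4.} \emph{Divisors.}
Let $v\in E\cap\Omega$, and lift it to $\cA_t$ for such a zero $t$. The $\ell$-adic class of the lift lies in $\VV_{\ell,t}$. Its Betti class is therefore a rational Hodge class in $\VV_t=\rH^2(\cX_{t,\bar K},\QQ(1))$. By the Lefschetz $(1,1)$-theorem, it is the class of a $\QQ$-divisor. Specializing this divisor gives $\iota(v)\in\Pic(X)_\QQ$. Finally, $E\cap\Omega$ is dense in $\Omega$, so it spans $E$. Hence $\Pic(X)$ has rank $b$.
\end{proof}

\section{Motives of complex irreducible symplectic varieties}\label{sec:complex}

In this section $Y$ is a complex projective irreducible symplectic variety.

\subsection{Exceptional classes}
Let $\delta_0$ be half the class of the exceptional divisor on a generalized Kummer variety or on O'Grady's sixfold, or the class of the exceptional divisor on O'Grady's tenfold. It is primitive, of square $-m$ and divisibility $d$, where
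\[
(m,d)=(2n+2,\,2n+2),\quad(2,2),\quad(6,3)
\]
respectively. For $Y$ of one of these three types, we call a class in $\rH^2(Y,\ZZ)$ \emph{exceptional} if it is a parallel transport of $\delta_0$.

\begin{lemma}\label{lem:eichler}
Let $\delta,w\in\rH^2(Y,\ZZ)$. If $\delta$ is exceptional, $q(w)=-m$ and $w\equiv\delta\pmod m$, then $w$ is exceptional.
\end{lemma}

\begin{proof}
A prime dividing $w$ divides $m$, and hence $\delta$. So $w$ is primitive. The ideals $(w,\rH^2(Y,\ZZ))$ and $(\delta,\rH^2(Y,\ZZ))$ contain $m$ and agree modulo $m$, so both equal $d\ZZ$. Moreover $w/d-\delta/d$ is integral. By Eichler's criterion \cite[Proposition~3.3]{GHS}, a product of Eichler transvections takes $\delta$ to $w$. Such a product lies in the identity component of the real orthogonal group and acts trivially on the discriminant group. For the three types in question, every isometry with these properties is a monodromy operator \cite{Mar,MR,On}.
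\end{proof}

\subsection{A criterion for the motive}

\begin{proposition}\label{prop:complex}
Let $\rho$ be the Picard number of $Y$. In each case below there exist a K3 surface $S$ with a line bundle of degree $2$, or an abelian variety $A$ of dimension at least $2$, or both, subordinate to $Y$ and with the stated property.
\begin{enumerate}[\upshape(i)]
\item If $Y$ is of type $\Kn$ and $\rho\ge5$, then $\h(Y)\in\langle S\rangle$.
\item If $Y$ is of type $\Kum$ and $\NS(Y)$ contains an exceptional class, then $\h(Y)\in\langle A\rangle$.
\item If $Y$ is of type $\mathrm{OG}10$, $\rho\ge6$ and $\NS(Y)$ contains an exceptional class, then $\h(Y)\in\langle S\rangle$.
\item If $Y$ is of type $\mathrm{OG}6$ and $\NS(Y)$ contains an exceptional class, then $\h(Y)\in\langle S,A\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Birational irreducible symplectic varieties have isomorphic Chow motives \cite{Ri}, so we may replace $Y$ by a birational model. Write $w$ for the exceptional class.

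\emph{Cases (i) and (iii).} The lattice $\NS(Y)$, respectively $w^\perp\cap\NS(Y)$, is indefinite of rank at least $5$. By Meyer's theorem it contains a nonzero isotropic vector. In case (i), this implies that $Y$ is birational to a smooth projective moduli space of stable twisted sheaves on a projective K3 surface $S$ (\cite[Lemma~2.6 and \S4]{Hu17}, \cite{PM}). In case (iii), where $w$ has square $-6$ and divisibility $3$, it implies that $Y$ is birational to O'Grady's resolution of a moduli space of twisted sheaves on such a surface \cite[\S4]{FGG}. The motives of these varieties lie in $\langle S\rangle$, by \cite[Theorem~0.1]{Bu} and \cite[Theorem~1.3]{FFZ}. The rational transcendental Hodge structures of $S$ and $Y$ are isomorphic. So $S$ is subordinate to $Y$, and its Picard number is $\rho-1$, respectively $\rho-2$, which is at least $4$.

By Meyer's theorem again, $\NS(S)_\QQ$ contains a vector $h$ of square $2$. By Witt's theorem, $h$ lies in a lattice of $\rH^2(S,\QQ)$ isometric to the K3 lattice. By the surjectivity of the period map, this lattice is Hodge isometric to $\rH^2(S',\ZZ)$ for a K3 surface $S'$. The surface $S'$ has a line bundle of degree $2$, so it is projective. Projective K3 surfaces with Hodge isometric rational $\rH^2$ have isomorphic Chow motives \cite[Theorem~0.2]{Hu19}. We replace $S$ by $S'$.

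\emph{Cases (ii) and (iv).} Mark $Y$ by a parallel transport taking $w$ to $\delta_0$. Its period is then orthogonal to $\delta_0$. Every such period is attained in the same component of the marked moduli space, by the generalized Kummer manifold of a complex torus $A$ in case (ii) \cite{Sh}, and by the resolution of a locally trivial deformation $Y'$ of O'Grady's singular sixfold in case (iv) \cite[Theorem~1.3]{BL}. By the global Torelli theorem \cite{Ve}, $Y$ is bimeromorphic to this manifold. Since $Y$ is projective, so is $A$, respectively $Y'$.

In case (ii), $\rH^2(A,\QQ)$ is a summand of $\rH^2(Y,\QQ)$, and the motive of the generalized Kummer variety lies in $\langle A\rangle$ \cite[Theorem~1.5]{FTV}.

In case (iv), we use the Mongardi--Rapagnetta--Sacc\`a double cover \cite{MRS}, in the form given in \cite[Theorems~3.4 and~4.1, Remark~4.2, and the proof of Theorem~5.7]{FF}. It provides a projective variety $Z$ of type $\mathrm{K3}^{[3]}$ and an abelian fourfold $A$ with the following properties.
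\begin{itemize}
\item The rational transcendental Hodge structures of $Z$ and $Y$ are isomorphic.
\item $A$ is an isogeny factor of the Kuga--Satake variety of $Y'$.
\item Blowing up $Z$ along $256$ copies of $\PP^3$, and then along a copy of $(\mathrm{Bl}_{A[2]}A)/\pm1$, gives a smooth variety which surjects onto the resolution of $Y'$.
\end{itemize}
The blow-up formula gives $\h(Y)\in\langle Z,A\rangle$, and $A$ is subordinate to $Y$. The Picard number of $Z$ is at least $17$, so case (i) applies to $Z$ and provides $S$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tate}, $\Pic(X)$ is an integral lattice of rank $b\geq7$, with completions $\Lambda\otimes\ZZ_\ell$ and $T$. It is indefinite by the Hodge index theorem.

\smallskip\noindent\textbf{Step 1.} \emph{A special class in cases (ii)--(iv).}
Fix an exceptional class $\delta\in\Lambda$, of square $-m$. Note that $p\nmid m$. We always have $2\sigma_0\le b$, so the hypothesis on $\sigma_0$ gives $2\sigma_0\le b-2$. Thus the unimodular lattice $T_1$ has rank at least $2$, and it represents the unit $-m$. For $\ell\ne p$, the vector $\delta$ represents $-m$ in $\Lambda\otimes\ZZ_\ell$.

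An indefinite lattice of rank at least $4$ represents every nonzero integer that it represents at all primes, and the solution can be chosen to approximate given local solutions at finitely many primes \cite[Chapter~9, Theorem~1.5]{Ca}. Approximating $\delta$ at the primes dividing $m$, we obtain $w\in\Pic(X)$ with
\[
q(w)=-m,\qquad w=\delta\ \text{ in }\rH^2(X,\mu_m).
\]

\smallskip\noindent\textbf{Step 2.} \emph{The lifting.}
In case (i), put $L_1=\xi$. Otherwise put $L_1=w$, and let $L_2$ be a primitive element of $\Pic(X)$ on the line $(\QQ w+\QQ\xi)\cap w^\perp$. Since $q(w)$ is prime to $p$, the class $\xi$ lies in $\ZZ_pL_1+\ZZ_pL_2$. The image of $L_2$ in $\bar H$ is nonzero by Lemma~\ref{lem:crystal}(d), and it is orthogonal to the non-isotropic image of $L_1$. So the two images are independent.

In cases (i) and (iii) we have $b/2>6$. By Lemma~\ref{lem:crystal}(c) and Theorem~\ref{thm:tate}, we can extend the list to six line bundles with independent images in $\bar H$. In all cases, Proposition~\ref{prop:lift} gives a lifting to which the $L_i$ extend. Let $Y$ be its generic fiber.

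By Proposition~\ref{prop:connected}, $Y$ has the type of $Y_0$. In cases (i) and (iii), its Picard number is at least $6$. In cases (ii)--(iv), the same proposition shows that $w\in\NS(Y)$ is congruent modulo $m$ to a parallel transport of $\delta$. So $w$ is exceptional by Lemma~\ref{lem:eichler}. Hence Proposition~\ref{prop:complex} applies to $Y$.

\smallskip\noindent\textbf{Step 3.} \emph{Specialization.}
Proposition~\ref{prop:complex} gives an identity in $\mathrm{CH}(Y\times Y)_\QQ$ of the form
\[
\Delta_Y=\sum_j\beta_j\circ\alpha_j,\qquad \alpha_j\in\mathrm{CH}(Y\times Z_j)_\QQ,\quad\beta_j\in\mathrm{CH}(Z_j\times Y)_\QQ,
\]
where the $Z_j$ are finitely many products of the varieties $S$ and $A$ occurring there. Choose $F$ so that this identity holds over $F$, and so that $S$ and $A$ have good supersingular reductions $S_0$ and $A_0$ (Lemma~\ref{lem:reduction}). Specialization of cycles is compatible with composition of correspondences; see \cite[\S20.3]{Ful}, and \cite[\S6]{EG} for algebraic spaces. So $\Delta_X$ factors in the same way through products of $S_0$ and $A_0$.

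In case (ii), this gives $\h(X)\in\langle A_0\rangle$, as required. In cases (i) and (iii), it gives $\h(X)\in\langle S_0\rangle$, so $\h(X)$ is of Tate type by Theorem~\ref{thm:K3}. In case (iv), it gives $\h(X)\in\langle S_0,A_0\rangle=\langle A_0\rangle$. The odd Betti numbers of $X$ vanish in this case \cite{MRS}, and a supersingular abelian motive without odd cohomology is of Tate type \cite[Corollary~2.12]{FL}.
\end{proof}

\end{document}
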